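# The Optimal Bound on the Topological Entropy per Unit Volume in Parabolic PDE's

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the topological entropy per unit volume of a reaction-diffusion system on $\mathbb R^d$ by the density of the sum of the positive growth rates, and its dimension per unit volume by the corresponding Kaplan–Yorke value. The Collet–Eckmann inequality between these two quantities is replaced by a strictly smaller, concave bound. We then construct smooth systems which show that all these bounds are optimal, constants included. Finally, we show that the upper and lower dimensions per unit volume can differ, which answers a question of Collet and Eckmann.

## 1. Introduction

We consider, in any dimension $d\ge1$, the system
$$\partial_tu=D\Delta u+F(u),\qquad x\in\mathbb R^d,\quad u(x,t)\in\mathbb R^N. \tag{1.1}$$
The standard example, with $N=2$, is the complex Ginzburg-Landau equation (CGL)
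$$\partial_tv=(1+i\alpha)\Delta v+v-(1+i\beta)|v|^2v .$$

We assume that $F$ is locally Lipschitz and that $D_{\rm sym}=(D+D^{\rm T})/2$ has eigenvalues $0<\nu_1\le\dots\le\nu_N$. An *invariant set* is a non-empty, uniformly bounded family $\mathcal K$ of solutions, defined for all $t\in\mathbb R$, which is stable under translations of $x$ and $t$. We call $F$ *globally stabilizing* if some ball of ${\rm L}^\infty$ absorbs all bounded sets. The bounded solutions on $\mathbb R^d\times\mathbb R$ then form the largest invariant set, which we identify with the global attractor.

Our only quantitative assumption is a bound $M_*>0$ on the expansion rate:
$$(F(a)-F(b))\cdot(a-b)\le M_*|a-b|^2 \tag{1.2}$$
for all values $a,b$ of the solutions in $\mathcal K$. This is weaker than the bound $|F(a)-F(b)|\le M_*|a-b|$ used in [CE2].

Let $h$ be the topological entropy and $H_\epsilon$ the $\epsilon$-entropy, both per unit volume. Let $d_{\rm up}$ and $d_{\rm low}$ be the upper and lower limits of $H_\epsilon/\log(1/\epsilon)$ as $\epsilon\to0$. Collet and Eckmann showed that $d_{\rm up}$ is finite [CE1], that $h$ exists, and that $h\le\gamma\, d_{\rm up}$, where $\gamma$ is an expansion rate which they identify with $M_*$ [CE2, Theorem 3.1]. They left open whether $d_{\rm up}=d_{\rm low}$. Zelik [Z1, Z2] developed this theory for wide classes of equations, and an abstract form of the inequality is given in [MT, Proposition 4.5]. Examples with $h>0$ are found in [MZ, TZ].

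In bounded domains, explicit bounds come from the contraction of volumes by the linearized flow [R, T]. For one-sided Lipschitz nonlinearities, the correct order of the dimension, with a non-optimal constant, was obtained in [K]. These results do not apply to the attractor on $\mathbb R^d$, and we know of no optimal bound on $h$ or $d_{\rm up}$.

We now describe our results in the natural units of the problem. With $\omega_d$ the volume of the unit ball, put, for $m\ge0$,
$$\rho(m)=\frac{\omega_d}{(2\pi)^d}\sum_{l=1}^N\Big(\frac m{\nu_l}\Big)^{d/2},\qquad \Sigma(m)=\sum_{l=1}^N\int\frac{{\rm d}k}{(2\pi)^d}\,(m-\nu_lk^2)_+=\frac{2}{d+2}\,m\rho(m). \tag{1.3}$$
Thus $\rho_*=\rho(M_*)$ is the density of the modes which can grow. Let
$$\Lambda(\theta)=\theta-\frac d{d+2}\,\theta^{1+2/d}\quad(0\le\theta\le1),\qquad \Lambda(\theta)=\frac2{d+2}\quad(\theta\ge1).$$
We show in Theorem 4.1 that
$$h\le M_*\rho_*\,\Lambda(d_{\rm low}/\rho_*)\le\frac2{d+2}M_*\rho_*,\qquad d_{\rm up}\le\Big(1+\frac2d\Big)^{d/2}\rho_*. \tag{1.4}$$
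The first bound is strictly below $M_*d_{\rm low}$ whenever $d_{\rm low}>0$. Theorem 5.1 shows that the function $\Lambda$ cannot be lowered at any point and that both constants are best possible. Theorem 6.1 shows that $d_{\rm up}/d_{\rm low}$ can be arbitrarily large for the attractor of a smooth system.

For the CGL, the quadratic form of $F'(v)$ is at most $1+(\sqrt{1+\beta^2}-2)|v|^2$. Hence $M_*=1$ for $|\beta|\le\sqrt3$ and every $\alpha$. In this range (1.4) gives
$$h\le\frac4{3\pi},\quad d_{\rm up}\le\frac{2\sqrt3}\pi\quad(d=1),\qquad\qquad h\le\frac1{4\pi},\quad d_{\rm up}\le\frac1\pi\quad(d=2).$$

The difficulty in infinite volume is that the limit of large volume is taken at fixed precision, so that the flow cannot simply be linearized. We replace the volume of a set of solutions by the information which one obtains on observing them in white noise. The covariance of the estimation error lies between $0$ and $1$, and it takes the place of the orthogonal projection in the usual trace formula.

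Section 2 contains the definitions and some a priori bounds. Section 3 gives the substitute for volume contraction, from which (1.4) follows in Section 4. The examples are constructed in Sections 5 and 6.

## 2. Entropies per Unit Volume and A Priori Bounds

Let $Q_L$ be the cube of side $L$ centered at the origin. Let $\mathcal N(\epsilon,L,T)$ be the least number of subsets of $\mathcal K$, of diameter at most $\epsilon$ in ${\rm L}^\infty(Q_L\times[0,T])$, which cover $\mathcal K$. By subadditivity, the limits
$$H_\epsilon=\lim_{L\to\infty}\frac{\log\mathcal N(\epsilon,L,0)}{L^d},\qquad h_\epsilon=\lim_{L\to\infty}\lim_{T\to\infty}\frac{\log\mathcal N(\epsilon,L,T)}{L^dT}=\inf_{L,T}\frac{\log\mathcal N(\epsilon,L,T)}{L^dT}$$
exist, and $h=\lim_{\epsilon\to0}h_\epsilon$. In [CE2] time is discrete. By Lemma 2.1 below, this gives the same $h$.

**Notation.** Constants $C$ may depend on the equation and on $\mathcal K$, and may change from line to line. By parabolic regularity, $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$ are bounded and Hölder continuous, uniformly in $u\in\mathcal K$.

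**Lemma 2.1.** *There is a scalar heat kernel $g_t$ such that $w=u-v$, with $u,v\in\mathcal K$, satisfies for $t>0$*
$$|w(x,t)|+t^{1/2}|\nabla w(x,t)|\le Ce^{Ct}\,\big(g_t\star|w(\cdot,0)|\big)(x). \tag{2.1}$$

**Proof.** We have $\|e^{-D(k+i\eta)^2}\|\le e^{-\nu_1k^2/2+C\eta^2}$. Shifting the contour in the Fourier integral shows that the kernel $G_t$ of $e^{tD\Delta}$ satisfies $\|G_t\|+t^{1/2}\|\nabla G_t\|\le Cg_t$, if the diffusion constant of $g_t$ is large. Since $|F(u)-F(v)|\le C|w|$ and $g_t\star g_s=g_{t+s}$, iterating Duhamel's formula bounds $|w|$. One more application bounds $|\nabla w|$. ∎

In the norm $\|w\|_*=\sup_xe^{-|x|}|w(x)|$, it follows that
$$\|w(t)\|_*\le Ce^{Ct}\|w(0)\|_*,\qquad\|\nabla w(1)\|_*\le C\|w(0)\|_*. \tag{2.2}$$
The next lemma is of a type known from [CE1, Z1].

**Lemma 2.2.** *For $\epsilon\le1$ one has $\log\mathcal N(\epsilon,L,T)\le C\,(1+L+T+\log(1/\epsilon))^{d+1}$.*

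**Proof.** Let $n_m$ be the number of sets of $\|\cdot\|_*$-diameter $e^{-m}$, at a given time, needed to cover $\mathcal K$. It is independent of that time, and $n_0<\infty$. One time unit later, the differences within such a set satisfy $|w|+|\nabla w|\le Ce^{|x|-m}$. To reach the diameter $e^{-m-1}$, only the region $|x|\le m+C$ matters, since $\mathcal K$ is bounded. By Ascoli's theorem each unit cube there costs a bounded factor. So $\log n_{m+1}\le\log n_m+C(m+1)^d$. Now take $m$ of order $1+L+T+\log(1/\epsilon)$ and use (2.2). ∎

For large integer $L$, choose cutoffs $0\le\chi_L\le1$, supported in $Q_L$, equal to $1$ on $Q_{L-2}$, and with derivatives bounded uniformly in $L$. Put
$$\|w\|_L^2=L^{-d}\int{\rm d}x\,\chi_L^2|w|^2\le\sup_{Q_L}|w|^2 .$$

**Lemma 2.3.** *For $T\ge1$ there is a $C_T$ with the following property. Let $p=C_T\delta^2/\epsilon^2\le1$ and $L\ge\delta^{-2}$. Assume that $\mathcal E\subset\mathcal K$ has $\|\cdot\|_L$-diameter at most $\delta$ at each of the times $0,T,\dots,(n-1)T$. Then $\mathcal E$ is a union of at most*
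$$\exp\Big(nL^d\,p\log\frac{e\,\mathcal N(\epsilon,1,T)}p\Big)$$
*sets of diameter at most $\epsilon$ in ${\rm L}^\infty(Q_L\times[1,1+nT])$.*

**Proof.** Divide $Q_L$ into unit cubes $q$. By (2.1) and the Schwarz inequality,
$$\sum_q\sup_{q\times[1,1+T]}|w|^2\le C(T)\big(L^d\|w(0)\|_L^2+L^{d-1}\big).$$
Fix $u_0\in\mathcal E$. Given $u\in\mathcal E$, call a cell $q\times[1+jT,1+(j+1)T]$ bad if $|u-u_0|>\epsilon/2$ somewhere in it. For a suitable $C_T$, at most a fraction $p$ of the $nL^d$ cells is bad. There are at most $(e/p)^{pnL^d}$ choices for the set of bad cells, and each bad cell requires a choice among $\mathcal N(\epsilon,1,T)$ sets. ∎

## 3. Volume Contraction without Linearization

Let $S_1,\dots,S_n$ be points of a Euclidean space. Let $\varphi_i$ be the standard Gaussian density centered at $S_i$, and let $f=\frac1n\sum_i\varphi_i$. Define
$$I=\frac1n\sum_i\int\varphi_i\log\frac{\varphi_i}f,\qquad p_{ij}=\frac1{n^2}\int\frac{\varphi_i\varphi_j}f .$$
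If $i$ is uniformly distributed and $Y$ is $S_i$ plus standard Gaussian noise, then $I$ is the mutual information of $i$ and $Y$. The symmetric probability $p_{ij}$ is the law of two conditionally independent samples of $i$ given $Y$. Both depend only on the mutual distances of the points, and they do so continuously. They are therefore also defined for points of a real Hilbert space.

**Lemma 3.1.**

*i) If the $S_i$ are $C^1$ functions of $t$, then $\dot I=\frac12\sum p_{ij}\langle S_i-S_j,\dot S_i-\dot S_j\rangle$.*

*ii) For every vector $e$, one has $\frac12\sum p_{ij}\langle S_i-S_j,e\rangle^2\le\|e\|^2$.*

*iii) If all mutual distances are at most $r$, then $I\le r^2/4$.*

*iv) If all mutual distances are at least $r$, and $\log n\le r^2/8$, then $I\ge\log n-2\log2$.*

**Remark.** Part i) is a form of the relation between information and estimation error [GSV]. It implies that $I$ decreases under continuous contractions, which is the entropic Kneser–Poulsen phenomenon of Aishwarya and Li [AL]. Part iv) is the Bhattacharyya bound.

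**Proof.** We may work in finite dimension. The general case follows by projecting and passing to the limit, using i) in integrated form.

Up to a constant, $I=-\int f\log f$. Since $\dot f=-\frac1n\sum_i\dot S_i\cdot\nabla\varphi_i$, an integration by parts gives
$$\dot I=-\frac1n\sum_i\int\varphi_i\,\dot S_i\cdot\frac{\nabla f}f=\frac1{n^2}\sum_{i,j}\int{\rm d}y\,\frac{\varphi_i\varphi_j}f\,\dot S_i\cdot(y-S_j).$$
Write $y-S_j=(y-S_i)+(S_i-S_j)$. The first term contributes zero after summing over $j$. Symmetrizing the second gives i).

The left side of ii) is the mean conditional variance of $\langle S_i,e\rangle$ given $Y$. It is at most the mean square error of the estimator $\langle Y,e\rangle$, which is $\|e\|^2$.

For iii), apply i) to $tS_i$, $0\le t\le1$. For iv), use $\sum_j a_j\le(\sum_j a_j^{1/2})^2$, Jensen's inequality, and $\int(\varphi_i\varphi_j)^{1/2}=e^{-\|S_i-S_j\|^2/8}$:
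$$\log n-I=\frac1n\sum_i\int\varphi_i\log\sum_j\frac{\varphi_j}{\varphi_i}\le\frac2n\sum_i\log\sum_j\int(\varphi_i\varphi_j)^{1/2}\le2\log(1+ne^{-r^2/8}).\qquad∎$$

**Proposition 3.2.** *Let $\beta\ge-M_*$ and $\eta>0$. There is a $T\ge1$ such that the following holds for every $\epsilon>0$ and all $L\ge L_0(\epsilon)$. Any subset of $\mathcal K$ of $\|\cdot\|_L$-diameter at most $\epsilon$ at time $0$ is a union of at most*
$$\exp\big(L^dT\,(\Sigma(M_*+\beta)+\eta)\big)$$
*sets of $\|\cdot\|_L$-diameter at most $\epsilon e^{-\beta T}$ at time $T$.*

**Proof.** Put $B=\Sigma(M_*+\beta)+\eta$. Choose $\beta'>\beta$ with $\Sigma(M_*+\beta')\le B-\eta/2$. Then choose $T\ge\max(1,1/\eta)$ with $e^{2(\beta'-\beta)T}\ge32(BT+1)$.

It suffices to show that the subset cannot contain $n=\lfloor e^{BTL^d}\rfloor+1$ solutions $u_i$ whose mutual distances at time $T$ exceed $\frac12\epsilon e^{-\beta T}$. Suppose it does, and let
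$$S_i(t)=\epsilon^{-1}e^{\beta't}\chi_Lu_i(\cdot,t)\in{\rm L}^2(\mathbb R^d,\mathbb R^N).$$
Parts iii) and iv) of Lemma 3.1 give
$$I(0)\le L^d/4,\qquad I(T)\ge BTL^d-2\log2. \tag{3.1}$$

Let $W_{ij}=S_i-S_j$, and let $W_{ij}^l$ be its components in an orthonormal eigenbasis of $D_{\rm sym}$. The commutator $[\Delta,\chi_L](u_i-u_j)$ is bounded and is supported in a shell of volume $\mathcal O(L^{d-1})$. By (1.2) and Plancherel's identity, for $0\le t\le T$,
$$\langle W_{ij},\dot W_{ij}\rangle\le\sum_l\int\frac{{\rm d}k}{(2\pi)^d}\,(M_*+\beta'-\nu_lk^2)\,|\widehat W^l_{ij}(k)|^2+C(\epsilon,T)L^{d-1},$$
where $\widehat W(k)=\int_{Q_L}{\rm d}x\,e^{-ikx}W(x)$. Apply Lemma 3.1 ii) to the restrictions of $\cos kx$ and $\sin kx$ to $Q_L$, placed in the component $l$. Adding the two inequalities gives
$$0\le\tfrac12\sum_{i,j}p_{ij}|\widehat W^l_{ij}(k)|^2\le L^d .$$
As in the argument of Li and Yau [LY], we now keep only those $k$ for which the integrand is positive. Lemma 3.1 i) yields
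$$\dot I\le L^d\,\Sigma(M_*+\beta')+C(\epsilon,T)L^{d-1}.$$
Together with (3.1) this gives $\eta T/2\le1/4+\mathcal O(1/L)$, which is false for large $L$. ∎

## 4. Upper Bounds on the Entropy and the Dimension

**Theorem 4.1.** *Every invariant set for which (1.2) holds satisfies*
$$h\le M_*\rho_*\,\Lambda(d_{\rm low}/\rho_*)\le\frac2{d+2}M_*\rho_*,\qquad d_{\rm up}\le\Big(1+\frac2d\Big)^{d/2}\rho_* .$$

**Proof.** We begin with the dimension. Define $\tilde H_\epsilon$ like $H_\epsilon$, but with $\|\cdot\|_L$ and an upper limit in $L$. Then $\tilde H_\epsilon\le H_\epsilon<\infty$. For $\beta>0$, Proposition 3.2 and time invariance give
$$\tilde H_{\epsilon e^{-\beta T}}\le\tilde H_\epsilon+T(\Sigma(M_*+\beta)+\eta).$$
Iterating, and letting $\eta\to0$, we get $\limsup\tilde H_\epsilon/\log(1/\epsilon)\le\Sigma(M_*+\beta)/\beta$.

Next apply Lemma 2.3 with $n=T=1$ and $\delta=\epsilon^{1+\kappa}$, where $\kappa>0$. Then $p=C\epsilon^{2\kappa}$, and Lemma 2.2 gives $H_\epsilon\le\tilde H_{\epsilon^{1+\kappa}}+o(1)$ as $\epsilon\to0$. Hence $d_{\rm up}\le\Sigma(M_*+\beta)/\beta$. The choice $\beta=2M_*/d$ gives the assertion.

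For the entropy, let $0\le a\le M_*$, and take the $T$ of Proposition 3.2 for $\beta=-a$. Fix $\epsilon$, a small $\delta$, and an integer $n$. For large $L$, cover $\mathcal K$ by $\mathcal N(\delta e^{-anT},L,0)$ sets of diameter $\delta e^{-anT}$ at time $0$. Subdivide them $n-1$ times using Proposition 3.2. The resulting sets have $\|\cdot\|_L$-diameter at most $\delta e^{-a(n-j)T}\le\delta$ at time $jT$, for $0\le j<n$. Apply Lemma 2.3 and let $L\to\infty$. Since $h_\epsilon$ is an infimum, we obtain
$$h_\epsilon\le\frac{H_{\delta e^{-anT}}}{nT}+\Sigma(M_*-a)+\eta+\frac pT\log\frac{e\,\mathcal N(\epsilon,1,T)}p .$$
Because $H_\epsilon$ is monotone, the lower limit of the first term as $n\to\infty$ is $a\,d_{\rm low}$. Letting $\delta$, $\eta$ and $\epsilon$ tend to zero, in this order, we find
$$h\le a\,d_{\rm low}+\Sigma(M_*-a).$$
Now take $a=M_*(1-\theta^{2/d})$ with $\theta=\min(1,d_{\rm low}/\rho_*)$. ∎

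## 5. Optimality of the Bounds

In this section $D={\rm diag}(\nu_1,\dots,\nu_N)$ and $n=N-d-4\ge1$. Let $\hat\rho$ be defined as $\rho$ in (1.3), with the sum restricted to $l\le n$, and put $\hat\rho_*=\hat\rho(M_*)$. We call $F$ *admissible* if it is $C^\infty$, globally stabilizing, and satisfies (1.2) on all of $\mathbb R^N$.

**Theorem 5.1.** *Let $0<\theta\le1$ and $\eta>0$.*

*i) There are an admissible $F$ and an invariant set with*
$$d_{\rm up}\le\theta\hat\rho_*+\eta,\qquad h\ge M_*\hat\rho_*\Lambda(\theta)-\eta .$$

*ii) There is an admissible $F$ whose attractor has $d_{\rm low}\ge(1+2/d)^{d/2}\hat\rho_*-\eta$.*

**Remark.** The ratio $\hat\rho_*/\rho_*$ tends to $1$ when $D$ is scalar and $N\to\infty$. It also tends to $1$, for any fixed $N\ge d+5$, when the last $d+4$ diffusion constants tend to infinity. So Theorem 4.1 is optimal in both situations. Taking $\theta=1$, the constant $2/(d+2)$ is optimal for global attractors as well.

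We cut space into almost independent boxes. In each box the modes grow freely for a long time, and are then folded back or permuted in a comparatively short time. Folding to create entropy is in the spirit of Newhouse [N]. Period maps which shift Fourier modes were used in [EKZ].

**Proof.** We first reduce the problem to a periodically forced equation
$$\partial_tU=D'\Delta U+G(x,t,U),\qquad U=(u_1,\dots,u_n,v,z), \tag{5.1}$$
where $D'={\rm diag}(\nu_1,\dots,\nu_{n+2})$. The function $G$ is smooth, with period $\ell+1$ in each coordinate of $x$ and period $T$ in $t$.

**Lemma 5.2.** *Let $\ell,T\ge\ell_0(D,M_*)$. Assume that $|G|+|\partial_{x,t}G|\le C(1+|U|)$, and that $\xi\cdot\partial_UG\,\xi\le m(t)|\xi|^2$, where $m\ge0$ is smooth and $T$-periodic with mean $\bar m<M_*$. For every $R_0$ there are an admissible $F$, a periodic function $\kappa(t)>0$ with $\kappa(0)=1$, and a periodic field $c(x,t)\in\mathbb R^{d+2}$, such that $(\kappa U,c)$ solves (1.1) whenever $U$ solves (5.1) and $|U|\le R_0$.*

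**Proof.** Multiplying $U$ by $\kappa(t)=\exp\int_0^t(\bar m-m)$ reduces us to the case $m\equiv\bar m$.

Fix a smooth embedding $\iota$ of the torus $\mathbb R^{d+1}/\mathbb Z^{d+1}$ in $\mathbb R^{d+2}$, and put $c=R\,\iota(x/(\ell+1),t/T)$. Let $D''$ be the remaining block of $D$. Then
$$\partial_tc-D''\Delta c=Rf(c/R),\qquad f=T^{-1}f_0-(\ell+1)^{-2}f_1,$$
where $f_0,f_1\in C_c^\infty$ are fixed extensions of $\partial_t\iota$ and $D''\Delta\iota$. For large $\ell_0$, the Lipschitz constant of $f$ is at most $M_*/2$.

Regard $G$ as a function on the embedded torus, and extend it to $\hat G(y,U)$, $y\in\mathbb R^{d+2}$, by a tubular retraction and a cutoff with values in $[0,1]$. Let $\psi$ be smooth and non-decreasing, zero on a long initial interval, and equal to $s$ for large $s$. Define
$$F(U,c)=\Big(\hat G(c/R,U)-\psi(|U|^2)U,\ \ Rf(c/R)-\psi(|c/R|^2)c\Big).$$
The terms with $\psi$ vanish on the solutions in question. The quadratic form of $F'$ on $(\xi,\zeta)$ is at most
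$$(\bar m-\psi(|U|^2))|\xi|^2+CR^{-1}(1+|U|)|\xi||\zeta|+\tfrac12M_*|\zeta|^2 .$$
Since $(1+|U|)^2\le C(1+\psi(|U|^2))$, this is at most $M_*(|\xi|^2+|\zeta|^2)$ for large $R$. Finally, $D$ is diagonal and the cubic terms dominate at infinity. The maximum principle, applied to the largest component of $c$ and of $U$, shows that $F$ is globally stabilizing. ∎

Fix $\ell\ge\ell_0$ and consider the boxes $B_j=(\ell+1)j+(0,\ell)^d$, $j\in\mathbb Z^d$, each identified with $B_0$. A *mode* is a pair $\alpha=(i,k)$ with $1\le i\le n$ and $k\in\frac\pi\ell\{1,2,\dots\}^d$. We put $\lambda_\alpha=\nu_i|k|^2$ and $\phi_k=\prod_r\sin(k_rx_r)$.

Let $\mathcal I$ be a finite set of modes. For $\alpha=(i,k)\in\mathcal I$, let $(PU)_{j\alpha}$ be the coefficient of $\phi_k$ in the sine series of $u_i$ on $B_j$. All norms in this section are sup norms. We fix a smooth function $g$ of period $1$ with $g(s)=s$ for $|s|\le1/4$.

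**Lemma 5.3.** *Let $0<\mu<M_*$ and $A>0$, and let $\Pi$ be a permutation of $\mathcal I$ which preserves the index $i$. There are a number $T_0$ and a bounded operator $E$ with $PE=1$ such that, for every large $S$, there is an equation*
$$\partial_tU=D'\Delta U+\mathcal M(x,t)U+\sum_{\alpha\in\mathcal I}\gamma_\alpha(x,t)\Big(\frac v{\psi_\alpha(x,t)}-\sigma_\alpha\Big)e_z \tag{5.2}$$
*with smooth coefficients, of periods $\ell+1$ and $T=S+T_0$, with the following properties. The function $\gamma_\alpha\not\equiv0$ is supported inside the cells $B_j\times(qT,(q+1)T)$, and $\psi_\alpha\neq0$ on its support. On each cell, $\sigma_\alpha$ is an arbitrary constant $\sigma^q_{j\alpha}$. Put $Y^q=U(\cdot,qT)$, $\delta=e^{-AS}$, and $\Gamma={\rm diag}(\Gamma_\alpha)$ with $\Gamma_\alpha=e^{(\mu-\lambda_\alpha)S}$. Then:*

*i) $Y^{q+1}=E\Pi(\Gamma PY^q-\sigma^q)+R^q$, where $R^q$ is linear in $(Y^q,\sigma^q)$ and $\|R^q\|\le\delta(\|Y^q\|+\|\sigma^q\|)$.*

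*ii) On the support of $\gamma_\alpha$ in the cell $(j,q)$, one has $|v/\psi_\alpha-(\Gamma PY^q)_{j\alpha}|\le\delta(\|Y^q\|+\|\sigma^q\|)$.*

*iii) Lemma 5.2 applies to (5.2) if $\sigma=0$, and also if $v/\psi_\alpha-\sigma_\alpha$ is replaced by $g(v/\psi_\alpha)$.*

**Proof.** We first work in one box, with Dirichlet conditions. The period consists of consecutive steps, and in each step one term is added to the heat equation. The variable $t$ denotes the time since the beginning of the step. Let $b\ge0$ be a smooth function supported in $(0,1)$, with integral $1$.

The first step lasts a time $S$ and adds $\mu\,b(t/S)u_i$ to the equation of each $u_i$. It multiplies the mode $\alpha$ by $\Gamma_\alpha$. Let $\mathcal J\supset\mathcal I$ be a finite set containing all modes with $\lambda_\alpha\le\mu+A+1$. After this step, the modes outside $\mathcal J$ have total size $\mathcal O(e^{-(A+1)S})\|Y^q\|$. We neglect them for the moment, and call $a_\alpha$, $\alpha\in\mathcal J$, the remaining coefficients.

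All other steps last one time unit and do not depend on $S$. They are of four kinds.

*Erasing.* Adding $-J_1b(t)y$ to the equation of a component $y$ multiplies it by $e^{-J_1}$. For the moment we take $J_1=\infty$.

*Reading $\alpha=(i,k)$.* Starting from $v=0$, add $b_\alpha(t)\,u_i\prod_r\cos(p_rx_r)$ to the equation of $v$, where $p\in\frac\pi\ell\{1,2,\dots\}^d$. We have
$$\phi_{k'}\prod_r\cos(p_rx_r)=2^{-d}\sum_{s\in\{\pm1\}^d}\phi_{k'+sp},\qquad sp=(s_rp_r)_r .$$
At the end of the step, $v$ is therefore a sum of terms $a_{(i,k')}\phi_{k'+sp}$, multiplied by positive constants and by $\int_0^1b_\alpha(t)e^{\omega(k',s)t}\,{\rm d}t$. Here
$$\omega(k',s)=\nu_{n+1}|k'+sp|^2-\nu_i|k'|^2 .$$
The vectors $(s_rk'_r)_r$ are distinct. Hence the finitely many numbers $\omega(k',s)$ are distinct if $p$ avoids finitely many hyperplanes. We can then choose $b_\alpha\in C_c^\infty(0,1)$ so that the result is exactly $v=a_\alpha\phi_{k+p}$.

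*Writing $\alpha$.* In the next step $v=a_\alpha\psi_\alpha$, with $\psi_\alpha=e^{-\nu_{n+1}|k+p|^2t}\phi_{k+p}$. Add $\gamma_\alpha(v/\psi_\alpha-\sigma_\alpha)$ to the equation of $z$, where $\gamma_\alpha$ has compact support in $\{\psi_\alpha\ne0\}$. The functions $e^{\nu_{n+2}|k'|^2t}\phi_{k'}$ are linearly independent on this set. So $\gamma_\alpha$ can be chosen to add prescribed multiples of $a_\alpha-\sigma_\alpha$ to any finite number of sine coefficients of $z$.

*Copying.* Starting from $u_i=0$, add $b(t)z$ to the equation of $u_i$. Each sine coefficient of $u_i$ becomes a positive multiple of that of $z$.

For $i=1,\dots,n$ in turn we proceed as follows. We erase $z$. For each $\alpha=(i,k)\in\mathcal I$ we erase $v$, read $\alpha$ and write $\alpha$. We then erase $u_i$ and copy $z$ to it. At the very end we erase $v$ and $z$. All this takes a time $T_0$.

The final state is $\sum_{\alpha\in\mathcal I}(a_\alpha-\sigma_\alpha)E_{\Pi\alpha}$, with fixed functions $E_\alpha$. We choose the $\gamma_\alpha$ so that $PE_\alpha$ is the unit vector with index $\alpha$. Using the $E_\alpha$ in every box defines $E$. The neglected modes contribute $\mathcal O(e^{-(A+1)S})\|Y^q\|$. Thus i) and ii) hold with $\delta/3$ for large $S$. They hold with $\delta/2$ for a finite, large $J_1$.

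To pass to $\mathbb R^d$, extend the coefficients smoothly and periodically, and add the term $-J_2V(x)U$. Here $V$ is smooth and periodic, zero on the closed boxes and positive elsewhere. The kernel of $e^{t(\nu\Delta-J_2V)}$ dominates the Dirichlet kernel of $\bigcup B_j$. So the norm on ${\rm L}^\infty$ of the difference of these two semi-groups is found by applying it to the constant $1$. By the Feynman–Kac formula, the resulting function decreases to $0$ pointwise as $J_2\to\infty$, for $t>0$. By periodicity and Dini's theorem, the convergence is uniform in $x$, and for $t$ in compact subsets of $(0,\infty)$. Duhamel's formula and Gronwall's lemma now show that the solution operators of (5.2) converge in norm to the Dirichlet ones, uniformly for $1\le t\le T$. This gives i) and ii) for large $J_2$.

The terms containing $J_1$ and $J_2$ contribute negatively to the quadratic form of $\partial_UG$. The other terms of the unit steps are independent of $S$, $J_1$ and $J_2$. We may therefore take $m$ with $\int_0^Tm\le\mu S+C$, and iii) follows for large $S$. ∎

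Write $Y^q=Ea^q+Z^q$ with $PZ^q=0$. Then Lemma 5.3 i) is equivalent to
$$a^q=\Gamma^{-1}\big(\sigma^q+\Pi^{-1}(a^{q+1}-PR^q)\big),\qquad Z^{q+1}=(1-EP)R^q. \tag{5.3}$$
We take $\mathcal I=\{\alpha:\lambda_\alpha<\lambda_0\}$. Counting lattice points shows that, as $\ell\to\infty$,
$$|\mathcal I|(\ell+1)^{-d}\to\hat\rho(\lambda_0), \tag{5.4}$$
and that, for each $i$, the mean of $\lambda_{(i,k)}$ over $\mathcal I$ tends to $d\lambda_0/(d+2)$.

*Proof of part i).* Take $\lambda_0=\theta^{2/d}\mu$, $\Pi=1$ and $A>\mu$. Let the $\sigma^q_{j\alpha}$ be arbitrary integers, called digits, with $|\sigma^q_{j\alpha}|\le\Gamma_\alpha/8$. As $S\to\infty$, the right side of (5.3) defines an affine map of the bounded sequences $(a^q,Z^q)_{q\in\mathbb Z}$ with Lipschitz constant $o(1)$. It has a unique fixed point, of norm at most $1/8+o(1)$. Let $U_\sigma$ be the corresponding solution of (5.2). It is bounded uniformly in $\sigma$.

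By Lemma 5.3 ii) and (5.3), for large $S$,
$$|v/\psi_\alpha-\sigma_\alpha|\le1/4\quad\text{on the support of }\gamma_\alpha. \tag{5.5}$$
Hence $v/\psi_\alpha-\sigma_\alpha=g(v/\psi_\alpha)$ there, and all the $U_\sigma$ solve one and the same equation (5.1). Lemma 5.2 gives an admissible $F$. Let $\mathcal K$ consist of all translates of the solutions $(\kappa U_\sigma,c)$.

By (5.5), solutions with different digits in a cell differ there by a fixed amount. Each digit takes between $\Gamma_\alpha/8$ and $\Gamma_\alpha$ values. Therefore
$$h\ge\frac1{(\ell+1)^d(S+T_0)}\sum_{\alpha\in\mathcal I}\big((\mu-\lambda_\alpha)S-\log8\big). \tag{5.6}$$

We next bound $d_{\rm up}$. Consider two solutions whose digits agree for $-m\le q<0$. Let $x_q$ and $z_q$ be the norms of the differences of their $a^q$ and $Z^q$. For these $q$, (5.3) gives
$$z_{q+1}\le C\delta(x_q+z_q),\qquad x_q\le x_{q+1}+C\delta(x_q+z_q),$$
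with $C$ independent of $S$. If $x_{q+1}\le z_{q+1}$, it follows that $x_q\le z_q$ and $z_{q+1}\le2C\delta z_q$. By induction, for large $S$,
$$z_0\le\max(x_0,e^{-mAS/2}). \tag{5.7}$$

By compactness and uniqueness, $\sigma\mapsto U_\sigma$ is continuous from the product topology to that of locally uniform convergence. It also commutes with translations by periods. So, given $\epsilon$, there is an $r$ such that the digits at spatial distance more than $r$ from $x$ affect $U_\sigma(x,t)$ by at most $\epsilon$. For a covering on $Q_L$, we may thus assume that the digits vanish outside $Q_{L+\mathcal O(r)}$. Since $U_0=0$, we then have $|U_\sigma|\le\epsilon$ outside a larger cube $Q_{L+\mathcal O(r)}$.

In the boxes of this cube, specify $a^0$ to precision $\epsilon$, and specify the digits of the preceding $m=\lceil2\log(1/\epsilon)/(AS)\rceil$ periods. By (5.7), this determines $U_\sigma(\cdot,0)$ to precision $C\epsilon$. By Lemma 2.1, it does so for $0\le t\le T$. The translations within one period cost a factor independent of $L$. Hence
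$$d_{\rm up}\le(1+2\mu/A)\,|\mathcal I|\,(\ell+1)^{-d}. \tag{5.8}$$
Choose $\mu$ close to $M_*$, and then $\ell$, $A$ and $S$ large, in this order. Part i) follows from (5.4), (5.6) and (5.8).

*Proof of part ii).* Take $\sigma=0$ and $\lambda_0<(1+2/d)\mu$. For large $\ell$, the mean $\tau_i$ of $\mu-\lambda_{(i,k)}$ over $\mathcal I$ is positive for each $i$. Let $\Pi$ be cyclic on the modes of each component. There are then numbers $\varkappa_\alpha\ge0$ with
$$\varkappa_{\Pi\alpha}=\varkappa_\alpha+\tau_i-(\mu-\lambda_\alpha),\qquad\alpha=(i,k).$$
In the norm $|a|'=\sup e^{S\varkappa_\alpha}|a_{j\alpha}|$, the operator $(\Pi\Gamma)^{-1}$ has norm at most $e^{-S\min\tau_i}$. Take $A>\max\varkappa_\alpha$, and prescribe any $a^0$ with $|a^0|'\le1$. For large $S$, the equations (5.3) with $q<0$ define a contraction in the norm $\sup_q\max(|a^q|',\|Z^q\|)$. This yields a solution for $t\le0$ with $PU(\cdot,0)=a^0$, bounded uniformly in $a^0$.

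Apply Lemma 5.2 and continue these solutions to $t>0$. They lie in the attractor. Its image under $P$ therefore contains a product of intervals of fixed lengths, with $|\mathcal I|$ intervals for each box. Comparing volumes gives $d_{\rm low}\ge|\mathcal I|(\ell+1)^{-d}$. Part ii) now follows from (5.4), with $\mu$ close to $M_*$ and $\lambda_0$ close to $(1+2/d)\mu$. The proof of Theorem 5.1 is complete. ∎

## 6. The Upper and Lower Dimensions Can Differ

**Theorem 6.1.** *In every dimension $d$ there are systems (1.1), with $D$ diagonal and $F$ smooth and globally stabilizing, whose attractors have $d_{\rm low}>0$ and $d_{\rm up}/d_{\rm low}$ arbitrarily large. In particular, $H_\epsilon/\log(1/\epsilon)$ need not converge.*

**Proof.** We add to a system with positive entropy a slowly fading record of its digits. The record is switched on only for finite, but longer and longer, times.

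Take a system $\partial_tu=\Delta u+F(u)$ from the proof of Theorem 5.1 i), with $h>0$. Fix $\alpha\in\mathcal I$, and consider the solutions $u_\sigma=(\kappa U_\sigma,c)$ with $\sigma^q_{j\alpha}\in\{0,1\}$ and all other digits zero. Let $K$ be a large odd integer. Choose an antisymmetric $K\times K$ matrix $\Omega$ such that $e^{T\Omega}$ permutes the basis $e_1,\dots,e_K$ cyclically.

The field $c$ determines $(x,t)$ modulo the periods. By (5.5), the digit equals $v/\psi_\alpha-g(v/\psi_\alpha)$. So there is a smooth map $\Xi$, with values in $\mathbb R^K$, such that for $x\in B_j$ and $qT\le t\le(q+1)T$,
$$\Xi(u_\sigma(x,t))=\sigma^q_{j\alpha}\,\gamma_\alpha(x,t)^2\,e^{(t-qT)\Omega}e_1,$$
and $\Xi(u_\sigma)=0$ between the boxes. We add the equations
$$\begin{aligned}\partial_t\vartheta&=\Delta\vartheta-\vartheta(1-\vartheta)^2,\\ \partial_ts&=\Delta s+\vartheta-s^3,\\ \partial_tr&=(KT)^{-1}(\Delta-b)r+\Omega r+f(s)\,\Xi(u),\end{aligned} \tag{6.1}$$
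where $b>0$ is a constant and
$$f(s)=\sum_{m\ge1}e^{-1/s_m}\zeta(s/s_m).$$
Here $0\le\zeta\le1$ is smooth, supported in $(1/2,3)$, and equal to $1$ on $[1,2]$. The numbers $s_m>0$, with $s_{m+1}\le s_m/6$, will be chosen below. The function $f$ is $C^\infty$.

The system is triangular and globally stabilizing. On its attractor, $0\le\vartheta,s\le1$, and $r$ is given by Duhamel's integral from $t=-\infty$. It has $h>0$, so $d_{\rm low}>0$ by Theorem 4.1.

**Lemma 6.2.** *There are $\eta_0,c_0>0$, and for each $\eta>0$ a time $t_\eta$, such that on the attractor $s(0,0)\le\eta_0$ implies $s(x,t)<\eta$ for $t\ge t_\eta$ and $|x|\le c_0t$.*

**Proof.** The function $p=1-\vartheta$ solves $\partial_tp=\Delta p+p^2(1-p)$. By the spreading theorem of Aronson and Weinberger [AW, Section 5], there are $\eta_1,R,c_0>0$ such that the solution with initial value $(1-\eta_1)\mathbf 1_{|x|\le R}$ tends to $1$ uniformly on $|x|\le2c_0t$.

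If $s(0,0)=0$, the strong maximum principle gives $s=0$, and hence $\vartheta=0$, for $t\le0$. By compactness there is an $\eta_0$ such that $s(0,0)\le\eta_0$ implies $\vartheta(x,0)\le\eta_1$ for $|x|\le R$. By comparison, $\vartheta\to0$ on $|x|\le2c_0t$, uniformly over all such solutions.

If the lemma were false, a limit of translates would be a bounded solution of $\partial_ts=\Delta s-s^3$ on $\mathbb R^d\times\mathbb R$ with $s(0,0)\ge\eta$. But the only bounded solution is $0$. ∎

*The lower dimension.* Take $s_1\le\eta_0/3$. Let $f_m$ be the sum of the first $m$ terms of $f$, and let $H^{(m)}_\epsilon$ be the $\epsilon$-entropy of the attractor with $f_m$ in place of $f$. In this step, $C$ depends only on the equations for $(u,\vartheta,s)$, while $C'$ may also depend on $K$, $b$ and $f_m$.

Let $\epsilon$ be small, and tile $\mathbb R^d$ by cubes of side $l=\lceil\log(1/\epsilon)\rceil$. By Lemma 6.2, the times at which $f_m(s)\neq0$ somewhere in a given cube lie in an interval of length $Cl$. To determine $r(\cdot,0)$ on $Q_L$ to precision $C'\epsilon$, it suffices to know the source $f_m(s)\Xi(u)$ to precision $C'\epsilon$ for $-C'l\le t\le0$, on $Q_L$ enlarged by a margin independent of $L$.

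For each cube, we specify such an interval with integer end points, for which there are at most $C'l$ choices. We then specify $(u,\vartheta,s)$ to precision $\epsilon$ on the cube, during that interval and at $t=0$. By Lemma 2.2 there are at most $\exp(Cl^{d+1})$ choices. Thus $H^{(m)}_{C'\epsilon}\le Cl+l^{-d}\log(C'l)$.

We can therefore choose $\epsilon_m\le1/m$ with $H^{(m)}_{\epsilon_m}\le(C+1)\log(1/\epsilon_m)$. We then take $s_{m+1}$ so small that replacing $f_m$ by $f$ changes $r$ by at most $\epsilon_m$. This gives $H_{3\epsilon_m}\le H^{(m)}_{\epsilon_m}$ for all $m$, and so
$$d_{\rm low}\le C+1,\quad\text{independently of }K\text{ and }b. \tag{6.2}$$

*The upper dimension.* The attractor contains a spatially constant pair $(\vartheta,s)$ which goes from $(1,1)$ to $(0,0)$. Since $\dot s\ge-s^3$, the function $s$ stays in $[s_m,2s_m]$ during an interval of length at least $1/(8s_m^2)$. After a time shift, $f(s)=e^{-1/s_m}$ on $[-p_mT,0]$, where $p_m=\lfloor1/(8Ts_m^2)\rfloor$.

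Let $L=(\ell+1)J$, with $J$ an integer. By Hoeffding's inequality and a greedy choice, there are at least $e^{J^d/8}$ words in $\{0,1\}^{J^d}$ any two of which differ in at least a quarter of the places. For each $q=-1,\dots,-p_m$ choose one such word, repeated periodically in space, as the digits $\sigma^q$. Let the digits of all other periods vanish.

Consider two different choices. Let $\sigma$ be the difference of their digits, and put $\mathcal L=\Delta-b$. The difference of the fields $r(\cdot,0)$ is
$$e^{-1/s_m}\sum_{p=1}^{p_m}\big(e^{(p-1)\mathcal L/K}\xi_p\big)\,e^{pT\Omega}e_1,\qquad \xi_p=\int_0^T{\rm d}t\ e^{(T-t)\mathcal L/(KT)}\sum_j\sigma^{-p}_{j\alpha}\mathbf 1_{B_j}\gamma_\alpha(\cdot,t)^2 .$$
Let $\|\cdot\|$ be the root mean square over a spatial period. There are $c_1,C_1>0$, independent of $b$, $K$ and $J$, such that $\|\xi_p\|+\|\nabla\xi_p\|\le C_1$, and such that $\|\xi_p\|\ge c_1$ if $\sigma^{-p}\ne0$ and $K\ge K_0(b)$. The lower bound holds because the semi-group in $\xi_p$ acts on a smooth function for a time at most $1/K$.

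Fix $b\ge1$ with $C_1/(e^b-1)\le c_1/2$. Let $p$ be the smallest index with $\sigma^{-p}\neq0$. The component of the above sum along $e^{pT\Omega}e_1$ is $e^{(p-1)\mathcal L/K}\xi$, where
$$\xi=\sum_{i\ge0}e^{i\mathcal L}\xi_{p+iK},\qquad\|\xi\|\ge c_1/2,\qquad\|\nabla\xi\|\le2C_1 .$$
Jensen's inequality in Fourier space gives $\|e^{t\Delta}\xi\|\ge\|\xi\|\exp(-t\|\nabla\xi\|^2/\|\xi\|^2)$. With $C_2=b+16C_1^2/c_1^2$, the two solutions therefore differ on $Q_L$, at time $0$, by more than
$$\epsilon'_m=\tfrac14c_1\exp(-1/s_m-C_2p_m/K).$$
Letting $J\to\infty$, we get $H_{\epsilon_m'}\ge p_m/(8(\ell+1)^d)$. Since $1/s_m=o(p_m)$,
$$d_{\rm up}\ge\frac K{8C_2(\ell+1)^d}.$$
Together with (6.2), this proves the theorem. ∎

## 7. Outlook

Three questions remain open.

First, the constants in Theorem 4.1 are optimal when $M_*$ is the expansion rate in (1.2). If $M_*$ is instead a bound on the norm of $F'$, rescaling one of our examples and taking products shows that the order $NM_*^{1+d/2}\nu^{-d/2}$ of the entropy is still correct for $D=\nu$ and $N\ge d+5$. We do not know the best constant in that smaller class.

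Second, Theorem 5.1 uses $d+4$ auxiliary components, so it does not determine the largest entropy for one given matrix $D$. Some loss is unavoidable, since scalar equations on the line have $h=0$ [S].

Third, the nonlinearity in Theorem 6.1 is smooth but not analytic. Whether $d_{\rm up}=d_{\rm low}$ for the CGL itself is not decided here.
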